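\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\defn}[1]{\emph{#1}}
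\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title[A direct proof of the characterization of the Delannoy category]{A direct proof of the characterization of the Delannoy category by Adams operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden and Snyder proved that the Delannoy category is the only semi-simple pre-Tannakian category generated by an object that is fixed by the second Adams operation and has simple exterior powers. We give a short proof, valid in every characteristic other than two. It consists of a computation with a $2 \times 2$ matrix, an identity for an associator, and two lemmas on trivalent graphs, and it uses no universal property of the Delannoy category. The same argument recognizes the Delannoy category from its Grothendieck semi-ring. As a by-product, the ``Case~IIb'' left open by Snowden and Snyder does not occur.
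\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \defn{Delannoy category} $\cD$ is a semi-simple pre-Tannakian category attached to the ordered real line. Harman, Snowden, and Snyder \cite{HSS} showed that the Adams operations act trivially on its Grothendieck group, and that it has a generator $L_{\bullet}$ all of whose exterior powers are simple. Snowden and Snyder \cite{SS} then proved that these features single out $\cD$. The purpose of this paper is to give an elementary proof of their theorem.

\subsection{Characterization of Delannoy}

We work over an algebraically closed field $k$ of characteristic $\ne 2$; our terminology is explained in \S \ref{ss:tencat}. The second Adams operation is given by $\psi^2[X]=[\Sym^2 X]-[\lw^2 X]$. In a semi-simple category, it therefore fixes $[X]$ exactly when $\Sym^2 X \cong X \oplus \lw^2 X$. Our main goal is the following result.

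\begin{maintheorem} \label{thm:A}
Suppose that a semi-simple pre-Tannakian category $\cC$ is generated by an object $X$ such that:
\begin{enumerate}[(i)]
\item $\psi^2[X]=[X]$.
\item $\lw^n X$ is simple for every $n$.
\end{enumerate}
Then there is a tensor equivalence $\Phi \colon \cD \to \cC$ with $\Phi(L_{\bullet})=X$, and any two such equivalences are isomorphic.
\end{maintheorem}

With little extra effort, we also recognize $\cD$ from its Grothendieck semi-ring $\rK_+(\cD)$.

\begin{maintheorem} \label{thm:B}
A semi-simple pre-Tannakian category $\cC$ is tensor equivalent to $\cD$ whenever the semi-rings $\rK_+(\cC)$ and $\rK_+(\cD)$ are isomorphic.
\end{maintheorem}

These are Theorems~A and~B of \cite{SS}, where characteristics 3, 5, and 7 are also excluded. The proofs in \cite{SS} pass through a third result, Theorem~C of that paper, which we neither use nor reprove. We do show in \S \ref{s:IIb} that one of its hypotheses can be weakened, which settles a question raised there.

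\subsection{Outline of proofs}

Let $X$ be as in Theorem~\ref{thm:A}. Up to scalars, there is one product $\mu \colon X \otimes X \to X$ and one coproduct $\delta \colon X \to X \otimes X$. We proceed in three steps.
\begin{enumerate}[(1)]
\item Five traces determine the relations in the five dimensional algebra $\End(X^{\otimes 2})$. These relations force $\mu$ and $\delta$ to be associative (\S \ref{s:fixed}).
\item The relations suffice to evaluate any closed diagram built from $\mu$ and $\delta$ (\S \ref{ss:closed}).
\item Diagrams embed $X^{\otimes n}$ into a sum of exterior powers. By Schur's lemma, they therefore span all maps between tensor powers (\S \ref{ss:span}).
\end{enumerate}
It follows that $\cC$ is obtained from a fixed category of diagrams by killing the radical of a fixed trace form. The same is true of $\cD$, and so the two are equivalent (\S \ref{s:main}).

\subsection{Relation to earlier work}

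The only previous proof we know is the one in \cite{SS}. It divides the possibilities for $X$ into four cases, and eliminates three of them using plethysm and the structure theory of categories of moderate growth \cite{Deligne, CEO}. In the remaining case it shows that $X$ is an o-Frobenius algebra, builds an \'etale algebra from $X$, orders that algebra using the Galois theory of \cite{discrete}, and applies the universal property of $\cD$ from \cite{CHS}. Our proof has no such division into cases and needs none of these results. The facts about $\cD$ that we use are listed in \S \ref{ss:delannoy}: they say that $L_{\bullet}$ is an example, and give one fusion rule.

Several ingredients are borrowed. The notion of o-Frobenius algebra, including the relation \eqref{eq:rel}, is due to Khovanov and Snyder \cite{KS}; we know it from \cite[\S 3.4]{SS}. Four of our five traces appear in \cite[Propositions~3.9 and~5.1]{SS}, and the latter proposition uses them to derive \eqref{eq:rel} in a case where $\dim X=-1$ is already known. The growth argument in \S \ref{ss:thmA} and the dimension count in \S \ref{ss:thmB} are adapted from \cite[\S\S 4.3, 4.4]{SS}. Recognizing a category by evaluating closed diagrams is a standard method \cite{MPS}, and our way of shortening cycles resembles Landau's for exchange relations \cite{Landau}. Khovanov and Snyder have announced a diagrammatic description of $\cD$, a planar version of which appears in \cite{DS}. We have not seen their work, and we expect it to overlap with \S \ref{s:diagrams}.

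The simplification comes from three points. The fifth trace gives $\dim X=-1$ without assuming associativity (Lemma~\ref{lem:matrix}). Associativity then turns out to be automatic (Lemma~\ref{lem:assoc}). Finally, a minimality argument (Lemma~\ref{lem:detect}) takes the place of the universal property.

\subsection{Tensor category terminology} \label{ss:tencat}

Tensor categories and tensor functors are $k$-linear and symmetric monoidal. A \defn{pre-Tannakian category} is a rigid abelian tensor category with objects of finite length, finite dimensional $\Hom$ spaces, and $\End(\bone)=k$. A semi-simple one is \defn{generated} by $X$ if each object is a summand of a direct sum of tensor products of copies of $X$ and $X^*$. In a semi-simple pre-Tannakian category, simple objects have non-zero dimension \cite[Proposition~4.8.4]{EGNO}. Hence the pairing $(f,g) \mapsto \tr(gf)$ between $\Hom(U,V)$ and $\Hom(V,U)$ is perfect.

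We write $\alpha_n=\sum_{\sigma \in \fS_n} \sgn(\sigma) \sigma$ for the antisymmetrizer on $X^{\otimes n}$, and $\lw^n X$ for its image.\footnote{If $n!=0$ in $k$, one could instead use the sign coinvariants or the sign invariants of $X^{\otimes n}$. The image of $\alpha_n$ is a quotient of the former and a subobject of the latter. If either is simple, the image is thus isomorphic to it or is zero. Our arguments allow $\lw^n X$ to vanish for such $n$, so they apply with any of the three definitions.} Thus $\alpha_n=\iota_n \pi_n$, where $\pi_n \colon X^{\otimes n} \to \lw^n X$ is surjective and $\iota_n \colon \lw^n X \to X^{\otimes n}$ is injective. If $n! \ne 0$ in $k$ then $\dim \lw^n X=\binom{\dim X}{n}$. The symmetry of $X^{\otimes 2}$ is denoted $\tau$, and $\Tr$ is the ordinary trace of a matrix. Throughout, $\cC$ is a semi-simple pre-Tannakian category.

\section{Adams fixed objects} \label{s:fixed}

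In this section we construct a product and a coproduct on $X$ and find their relations. For this we need only a small part of the hypotheses of Theorem~\ref{thm:A}.

\subsection{First comments}

\begin{definition}
An object $X$ of $\cC$ is \defn{admissible} if $\psi^2[X]=[X]$, both $X$ and $\lw^2 X$ are simple, and $\dim X \ne 3$.
\end{definition}

Fix an admissible $X$ for the rest of \S \ref{s:fixed}. Put $Y=\lw^2 X$, $d=\dim X$, and $t=(d-1)/2$, so that $\dim Y=dt$. Since $X$ and $Y$ are simple and $d \ne 3$, we have
\begin{displaymath}
d \ne 0, \qquad t \ne 0, \qquad t \ne 1.
\end{displaymath}
Comparing dimensions, $X$ is not isomorphic to $\bone$, and $Y$ is not isomorphic to $X$ or $X^*$. We have $\Sym^2 X \cong X \oplus Y$ and $X^{\otimes 2} \cong X \oplus Y^{\oplus 2}$.

\begin{lemma} \label{lem:small}
\leavevmode
\begin{enumerate}[(a)]
\item $\Hom(\bone, X^{\otimes n})=0$ for $n=1,2,3$.
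\item $\Hom(X \otimes Y, X)$ has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $n=1$ holds as $X \not\cong \bone$. The space $\Hom(\bone, X^{\otimes 2})$ is isomorphic to both $\Hom(\bone,Y)^{\oplus 2}$ and $\Hom(X^*,X)$. Its dimension is thus even and at most one, so it vanishes. In particular, $Y \not\cong \bone$ and $X^* \not\cong X$. It follows that $\Hom(\bone, X^{\otimes 3}) \cong \Hom(X^*, X \oplus Y^{\oplus 2})=0$.

(b) The dimension in question is the multiplicity $m$ of $Y$ in $X^* \otimes X$. This object contains $\bone$, and it contains $X$ because $\Hom(X \otimes X, X) \ne 0$. Hence
\begin{displaymath}
2+m^2 \le \dim \End(X^* \otimes X) = \dim \End(X \otimes X) = 5. \qedhere
\end{displaymath}
\end{proof}

\subsection{The key result}

The spaces $\Hom(X^{\otimes 2}, X)$ and $\Hom(X, X^{\otimes 2})$ are one dimensional. Choose elements $\mu$ and $\delta$ of them with $\mu \delta=\id_X$. Since the copy of $X$ in $X^{\otimes 2}$ lies in $\Sym^2 X$, we have $\mu \tau=\mu$ and $\tau \delta=\delta$. We use Sweedler's notation $\mu(x \otimes y)=xy$ and $\delta(x)=x_1 \otimes x_2$ as shorthand for composites of $\mu$, $\delta$, and symmetries. Define endomorphisms $\gamma$ and $\gamma'=\tau \gamma \tau$ of $X^{\otimes 2}$ by
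\begin{displaymath}
\gamma(x \otimes y) = x_1 \otimes x_2 y, \qquad \gamma'(x \otimes y) = x y_1 \otimes y_2.
\end{displaymath}
In pictures, read upwards, with a solid dot for $\mu$ and a hollow dot for $\delta$:
\begin{displaymath}
\gamma = \;
\begin{tikzpicture}[baseline=18pt, thick]
\draw (0,0)--(0,1.5) (1,0)--(1,1.5) (0,.5)--(1,1);
\filldraw[fill=white] (0,.5) circle (2.5pt);
\filldraw (1,1) circle (2.5pt);
\end{tikzpicture}
\qquad\qquad
\gamma' = \;
\begin{tikzpicture}[baseline=18pt, thick]
\draw (0,0)--(0,1.5) (1,0)--(1,1.5) (1,.5)--(0,1);
\filldraw[fill=white] (1,.5) circle (2.5pt);
\filldraw (0,1) circle (2.5pt);
\end{tikzpicture}
\qquad\qquad
\delta\mu = \;
\begin{tikzpicture}[baseline=18pt, thick]
\draw (0,0)--(.5,.5)--(1,0) (.5,.5)--(.5,1) (0,1.5)--(.5,1)--(1,1.5);
\filldraw (.5,.5) circle (2.5pt);
\filldraw[fill=white] (.5,1) circle (2.5pt);
\end{tikzpicture}
\end{displaymath}
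Note that $X$ is also admissible in $\cC^{\op}$, where $\mu$ and $\delta$ exchange roles. Every statement we prove thus has a dual.

\begin{theorem} \label{thm:key}
We have $\dim X=-1$, the product $\mu$ is associative, the coproduct $\delta$ is co-associative, and
\begin{gather}
\gamma+\gamma' = \id + \delta \mu, \label{eq:rel} \\
\gamma^2=\gamma, \qquad \gamma' \gamma = \delta \mu, \qquad \mu \gamma = \mu \gamma' = \mu. \label{eq:rel2}
\end{gather}
\end{theorem}

In particular, $X$ is an o-Frobenius algebra in the sense of \cite[\S 3.4]{SS}. We prove the theorem in three lemmas.

\begin{lemma} \label{lem:traces}
We have $\tr(\gamma^n)=0$ for $n=1,2,3$, and $\tr((\gamma \tau)^n)=d$ for $n=1,2$.
\end{lemma}

\begin{proof}
The picture of $\gamma^n$ is a ladder with $n$ rungs, all leaving the left strand. Closing up that strand gives a map $\bone \to X^{\otimes n}$, which is zero for $n=1,2,3$ by Lemma~\ref{lem:small}(a).

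Closing up $\gamma \tau$ joins both outputs of $\delta$ to the inputs of $\mu$, and the output of $\mu$ to the input of $\delta$. Thus $\tr(\gamma \tau)=\tr(\mu \delta)=d$.

Finally, $(\gamma \tau)^2=\gamma \gamma'$, and the left strand of this ladder carries a copy of $\delta \mu$. Closing up that strand gives a partial trace of $\delta \mu$. This is an endomorphism of the simple object $X$ with trace $\tr(\delta \mu)=d \ne 0$, so it is the identity. What remains is $\tr(\mu \delta)=d$.
\end{proof}

\begin{lemma} \label{lem:matrix}
We have $d=-1$, and \eqref{eq:rel} and \eqref{eq:rel2} hold.
\end{lemma}

\begin{proof}
Use the decomposition $X^{\otimes 2} = \Sym^2 X \oplus \lw^2 X \cong X \oplus Y \oplus Y$ to identify $\End(X^{\otimes 2})$ with $k \times \mathrm{M}_2(k)$. An element $(a,G)$ has categorical trace $d(a+t \Tr G)$. We have $\delta \mu=(1,0)$ and $\tau=(1,S)$, where $S=\mathrm{diag}(1,-1)$. Write $\gamma=(a,G)$, so that $\gamma'=(a,SGS)$. Lemma~\ref{lem:traces} becomes
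\begin{equation} \label{eq:five}
a^n+t \Tr(G^n)=0 \quad (n=1,2,3), \qquad a^n+t \Tr((GS)^n)=1 \quad (n=1,2).
\end{equation}
Any $2 \times 2$ matrix satisfies
\begin{displaymath}
\Tr(G)^3-3\Tr(G)\Tr(G^2)+2\Tr(G^3)=0, \qquad 2 \det G=\Tr(G)^2-\Tr(G^2).
\end{displaymath}
Substitute $\Tr(G^n)=-a^n/t$. The first identity gives $a^3(1+t)(1+2t)=0$, and so $a(1+t)=0$ because $1+2t=d \ne 0$. The second gives $2 \det G=a^2(1+t)/t^2=0$.

Put $u=\Tr(GS)$. Since $GS$ is singular, $\Tr((GS)^2)=u^2$, and the last two equations of \eqref{eq:five} read
\begin{displaymath}
a+tu=1, \qquad a^2+tu^2=1.
\end{displaymath}
If $a=0$ then $u=t=1$, which is excluded. Thus $t=-1$, that is, $d=-1$. Now $a-u=1$ and $a^2-u^2=1$, so $a=1$ and $u=0$.

We have found that $\Tr G=1$, $\det G=0$, and $\Tr(GS)=0$. Hence $G$ is idempotent and both of its diagonal entries are $\tfrac12$, so that $SGS=1-G$. Therefore
\begin{displaymath}
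\gamma=(1,G), \qquad \gamma'=(1,1-G), \qquad \delta\mu=(1,0).
\end{displaymath}
All the relations follow; for the last one, use $\mu=\mu \circ \delta\mu$.
\end{proof}

\begin{lemma} \label{lem:assoc}
The product $\mu$ is associative and the coproduct $\delta$ is co-associative.
\end{lemma}

\begin{proof}
By duality it is enough to treat $\mu$. Let $A \colon X^{\otimes 3} \to X$ be the associator, $A(x,y,z)=(xy)z-x(yz)$. Commutativity gives $A(z,y,x)=-A(x,y,z)$. The relations $\mu\delta=\id$ and $\mu\gamma=\mu\gamma'=\mu$ read
\begin{displaymath}
x_1x_2=x, \qquad x_1(x_2y)=xy, \qquad (xy_1)y_2=xy.
\end{displaymath}
They show that $A \circ (\delta \otimes \id)=0$ and $A \circ (\id \otimes \delta)=0$. They also give
\begin{align}
A(x_1, x_2y, z) + x_1 A(x_2,y,z) &= A(x,y,z), \label{eq:A1} \\
A(xy_1, y_2, z) + A(x, y_1, y_2z) &= A(x,y,z). \label{eq:A2}
\end{align}
Indeed, when the left sides are expanded, the two terms $x_1((x_2y)z)$ cancel in \eqref{eq:A1}, the two terms $(xy_1)(y_2z)$ cancel in \eqref{eq:A2}, and the remaining terms reduce to $(xy)z-x(yz)$.

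For any object $Z$, define an operator $T$ on $\Hom(X \otimes Z, X)$ by $(Tf)(x,z)=x_1f(x_2,z)$. It is natural in $Z$. For $Z=Y$ it is a scalar $c$, by Lemma~\ref{lem:small}(b), and so it is the same scalar for $Z=Y^{\oplus 2}$. Since $A$ kills $\id \otimes \delta$, it factors through $X \otimes \operatorname{coker}(\delta) \cong X \otimes Y^{\oplus 2}$. Thus $TA=cA$.

Now \eqref{eq:A1} says that $A \circ (\gamma \otimes \id)=(1-c)A$. Using \eqref{eq:rel} and $A \circ (\delta \otimes \id)=0$, we obtain $A \circ (\gamma' \otimes \id)=cA$. Reversing the order of the three inputs turns this into $A \circ (\id \otimes \gamma)=cA$. Hence \eqref{eq:A2} says that $2cA=A$. If $A \ne 0$, then $c=\tfrac12$ is an eigenvalue of composition with the idempotent $\gamma' \otimes \id$, which is absurd.
\end{proof}

\section{Diagrams} \label{s:diagrams}

We now study the maps that can be built from $\mu$ and $\delta$. We keep the admissible object $X$ and the notation of \S \ref{s:fixed}.

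\subsection{The diagram category}

Let $p$ and $q$ be words in $\{+,-\}$. A \defn{diagram} from $p$ to $q$ is a finite directed graph whose free ends are matched, compatibly with the orientations, to the letters of $p$ and $q$. Each vertex is either a \defn{merge} (two edges in, one out) or a \defn{split} (one in, two out). Loops, multiple edges, and circles with no vertex are allowed, and the graph is not embedded in the plane. Let $\cW$ be the category whose objects are words and whose morphisms are formal linear combinations of isomorphism classes of diagrams. It is a rigid symmetric monoidal category under gluing and disjoint union.

The usual graphical calculus \cite{Selinger} gives a $k$-linear symmetric monoidal functor
\begin{displaymath}
F_X \colon \cW \to \cC
\end{displaymath}
taking $+$ to $X$, $-$ to $X^*$, a merge to $\mu$, and a split to $\delta$. The edges at a vertex need not be ordered, since $\mu\tau=\mu$ and $\tau\delta=\delta$. We call a map \defn{diagrammatic} if it lies in the image of $F_X$. Free ends can be bent between source and target, and so $F_X$ is full as soon as every map $X^{\otimes n} \to X^{\otimes m}$ is diagrammatic.

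\subsection{Closed diagrams} \label{ss:closed}

A diagram with no free ends is \defn{closed}. Its image under $F_X$ is a scalar, which we call its \defn{value}.

\begin{proposition} \label{prop:closed}
The value of a closed diagram does not depend on $\cC$, $X$, $\mu$, or $\delta$.
\end{proposition}

\begin{proof}
We induct on the number of vertices, and then on the length of a shortest directed cycle through a vertex. A circle contributes a factor $\dim X=-1$, so we may assume that there is a vertex. As every vertex has an outgoing edge, there is a directed cycle. Let $C$ be a shortest one, and let $\ell$ be its length.

Suppose all vertices of $C$ are merges. Then $C$ and its incoming edges define a map $X^{\otimes \ell} \to \bone$. By associativity, this map factors through the iterated product $X^{\otimes \ell} \to X$. Since $\Hom(X,\bone)=0$, the value is zero. Dually, the value is zero if all vertices of $C$ are splits.

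Otherwise, $C$ contains an edge from a merge to a split. Draw this edge as $\delta\mu$, with $C$ entering and leaving on the left, and replace it by $\gamma+\gamma'-\id$ using \eqref{eq:rel}. The diagram with $\id$ has fewer vertices. The diagrams with $\gamma$ and $\gamma'$ have as many vertices as the original, but in each of them $C$ has become a cycle of length $\ell-1 \ge 1$. The inductive hypothesis applies to all three.
\end{proof}

\subsection{Exterior powers} \label{ss:span}

The next lemma says that every non-zero map into a tensor power is detected by an exterior power.

\begin{lemma} \label{lem:detect}
Let $v \colon U \to X^{\otimes n}$ be a non-zero map. Then $\alpha_r w v \ne 0$ for some $r \le n$ and some diagrammatic map $w \colon X^{\otimes n} \to X^{\otimes r}$.
\end{lemma}

\begin{proof}
Choose $r$ minimal such that the finite dimensional vector space
\begin{displaymath}
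V = \{ wv \mid w \colon X^{\otimes n} \to X^{\otimes r} \text{ is diagrammatic} \}
\end{displaymath}
is non-zero; clearly $r \le n$. We must show that $\alpha_r V \ne 0$, and we may assume $r \ge 2$. The space $V$ is stable under diagrammatic endomorphisms of $X^{\otimes r}$. By minimality, it is killed by applying $\mu$ to any two factors.

For $i \ne j$, let $\gamma_{ij}$ be the idempotent given by $\gamma$ on the $i$th and $j$th factors of $X^{\otimes r}$, in that order. We establish three properties of these operators on $V$.

\emph{(a) We have $\gamma_{ij}+\gamma_{ji}=1$.} This is \eqref{eq:rel}, since the term $\delta\mu$ kills $V$.

\emph{(b) The $\gamma_{ij}$ commute.} Operators with disjoint indices clearly commute. Since $\delta$ is co-associative and co-commutative, $\gamma_{ij}$ commutes with $\gamma_{il}$. All other cases reduce to this one by (a).

\emph{(c) We have $\gamma_{il} \gamma_{jl} \gamma_{ij}=\gamma_{jl} \gamma_{ij}$ for distinct $i,j,l$.} It suffices to take $(i,j,l)=(1,2,3)$. Writing $x_1 \otimes x_2 \otimes x_3$ for the iterated coproduct, the two sides take $x \otimes y \otimes z$ to
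\begin{displaymath}
x_1 \otimes (x_3y)_1 \otimes x_2 (x_3y)_2 z \qquad \text{and} \qquad x_1 \otimes (x_2y)_1 \otimes (x_2y)_2 z.
\end{displaymath}
These agree because the relation $\tau\gamma'\gamma=\delta\mu$ from \eqref{eq:rel2} reads $(x_2y)_1 \otimes x_1(x_2y)_2=(xy)_1 \otimes (xy)_2$.

By (b), the $\gamma_{ij}$ have a common eigenvector $v' \ne 0$ in $V$, with eigenvalues in $\{0,1\}$. Write $i \prec j$ if $\gamma_{ij}v'=v'$. By (a) and (c), this is a total order on $\{1,\ldots,r\}$. For $\sigma \in \fS_r$, the vector $\sigma v'$ is again a common eigenvector, and its order is the translate of $\prec$ by $\sigma$. These $r!$ orders are distinct, so the vectors $\sigma v'$ are linearly independent. In particular, $\alpha_r v' \ne 0$.
\end{proof}

\begin{corollary} \label{cor:embed}
There is an injection of $X^{\otimes n}$ into a finite direct sum of objects $\lw^r X$, with $r \le n$, whose components have the form $\pi_r w$ with $w$ diagrammatic. Dually, there is a surjection from such a sum onto $X^{\otimes n}$ whose components have the form $w \iota_r$ with $w$ diagrammatic.
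\end{corollary}

\begin{proof}
By the lemma, the kernels of the maps $\pi_r w$ have zero intersection. Finitely many of them suffice, as $X^{\otimes n}$ has finite length.
\end{proof}

\begin{proposition} \label{prop:full}
Suppose that each $\lw^r X$ is simple or zero, and that the non-zero ones are pairwise non-isomorphic. Then $F_X$ is full.
\end{proposition}

\begin{proof}
Let $f \colon X^{\otimes n} \to X^{\otimes m}$ be any map. The injection and surjection of Corollary~\ref{cor:embed} split, since $\cC$ is semi-simple, and so $f$ factors through them as
\begin{displaymath}
X^{\otimes n} \longrightarrow \bigoplus_i \lw^{r_i} X \stackrel{g}{\longrightarrow} \bigoplus_j \lw^{s_j} X \longrightarrow X^{\otimes m}.
\end{displaymath}
By Schur's lemma, the $(j,i)$ entry of $g$ is a scalar if $r_i=s_j$, and is zero otherwise. Thus $f$ is a linear combination of maps $w' \iota_r \pi_r w=w' \alpha_r w$, and these are diagrammatic.
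\end{proof}

\section{The main theorems} \label{s:main}

\subsection{The Delannoy category} \label{ss:delannoy}

Write $L=L_{\bullet}$, and let $L_n$ be the simple object of $\cD$ indexed by the word consisting of $n$ copies of $\bullet$. We use the following facts, which hold over any field.
\begin{enumerate}[(D1)]
\item $\cD$ is a semi-simple pre-Tannakian category generated by $L$. (By construction it is generated by the Schwartz space of the line, which is $L \oplus \bone \oplus L^*$ \cite[Theorem~4.7]{HSS}.)
\item The $L_n$ are pairwise non-isomorphic, $\dim L=-1$, and $\lw^n L \cong L_n$ \cite[\S 4, Corollary~5.7, Proposition~8.5]{HSS}.
\item $L \otimes L_n \cong L_{n+1}^{\oplus (n+1)} \oplus L_n^{\oplus n}$ \cite[Theorem~7.2]{HSS}.
\end{enumerate}
By (D2) and the case $n=1$ of (D3), the object $L$ is admissible. By Proposition~\ref{prop:full}, the functor $F_L$ is full. We can now compare any admissible object with $L$.

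\begin{proposition} \label{prop:compare}
Let $X$ be an admissible object of $\cC$.
\begin{enumerate}[(a)]
\item We have $\dim \Hom(X^{\otimes n}, X^{\otimes m}) \ge \dim \Hom(L^{\otimes n}, L^{\otimes m})$. If equality holds for all $n$ and $m$, then $F_X$ is full.
\item If $F_X$ is full and $X$ generates $\cC$, then there is a tensor equivalence $\cD \to \cC$ taking $L$ to $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $f \colon p \to q$ and $g \colon q \to p$ in $\cW$, Proposition~\ref{prop:closed} gives $\tr F_L(gf)=\tr F_X(gf)$. If $F_X(f)=0$ then these traces vanish for all $g$. As $F_L$ is full and the trace pairing in $\cD$ is perfect, it follows that $F_L(f)=0$. Thus $\ker F_X \subset \ker F_L$. The space of diagrammatic maps $X^{\otimes n} \to X^{\otimes m}$ therefore surjects onto $\Hom(L^{\otimes n}, L^{\otimes m})$, which proves (a).

If $F_X$ is full, the same argument gives the reverse inclusion, and so $F_X$ and $F_L$ have the same kernel $\cN$. They induce fully faithful symmetric monoidal functors from $\cW/\cN$ to $\cC$ and to $\cD$. Since $X$ and $L$ are generators, these functors identify both $\cC$ and $\cD$ with the additive Karoubi envelope of $\cW/\cN$. This proves (b).
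\end{proof}

\subsection{Theorem~\ref{thm:A}} \label{ss:thmA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $d=\dim X$. In characteristic~3 we have $d \ne 3$ because $X$ is simple. In other characteristics we have $d \ne 3$ because $\binom{d}{4}=\dim \lw^4 X \ne 0$. Thus $X$ is admissible.

We claim that the exterior powers of $X$ are pairwise non-isomorphic. Suppose that $\lw^s X \cong \lw^r X$ with $r<s$, and let $\Sigma$ be the finite set of objects $\lw^i X$ with $i<s$. For $i<s$, the object $X \otimes \lw^i X$ embeds in $X^{\otimes (i+1)}$, and so it is a sum of members of $\Sigma$ by Corollary~\ref{cor:embed}. Let $N$ bound the lengths of these $s$ objects. By induction, $X^{\otimes n}$ is a sum of at most $N^n$ members of $\Sigma$. On the other hand, $L^{\otimes n}$ contains at least $n!$ copies of $L_n$ by (D3). Proposition~\ref{prop:compare}(a) now gives
\begin{displaymath}
(n!)^2 \le \dim \End(L^{\otimes n}) \le \dim \End(X^{\otimes n}) \le N^{2n},
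\end{displaymath}
which fails for large $n$. This proves the claim. Hence $F_X$ is full by Proposition~\ref{prop:full}, and Proposition~\ref{prop:compare}(b) provides $\Phi$.

Let $\Phi'$ be another equivalence with $\Phi'(L)=X$. The functors $\Phi$ and $\Phi'$ carry the product and coproduct of $L$ to pairs $(\mu,\delta)$ and $(\mu',\delta')$ on $X$. The relevant $\Hom$ spaces are one dimensional and $\mu\delta=\mu'\delta'=\id$, so $(\mu',\delta')=(\lambda^{-1}\mu, \lambda\delta)$ for some $\lambda \in k^{\times}$. The map $\lambda \cdot \id \colon \Phi(L) \to \Phi'(L)$ then respects products and coproducts. Together with its inverse transpose, it defines a monoidal isomorphism $\Phi F_L \to \Phi' F_L$. As $F_L$ is full, this isomorphism is natural with respect to all maps between tensor products of copies of $L$ and $L^*$. It therefore extends to direct sums and summands, giving a monoidal isomorphism $\Phi \to \Phi'$.
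\end{proof}

\subsection{Theorem~\ref{thm:B}} \label{ss:thmB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $i \colon \rK_+(\cD) \to \rK_+(\cC)$ be an isomorphism. It matches the classes of simple objects, since these are the non-zero elements that are not sums of two non-zero elements. It thus preserves multiplicities. Let $X_n$ be a simple object with class $i[L_n]$, and put $X=X_1$, $d=\dim X$, and $t=(d-1)/2$.

We first show that $X$ is admissible. By (D3), we have $(n+1)\dim X_{n+1}=(d-n)\dim X_n$. Taking $n=1$ gives $\dim X_2=dt$, so $d$ and $t$ are non-zero. Taking $n=3$ gives $d \ne 3$, so $t \ne 1$. Since $X^{\otimes 2} \cong X \oplus X_2^{\oplus 2}$, we can write $\lw^2 X \cong X^{\oplus a} \oplus X_2^{\oplus b}$ with $a \le 1$ and $b \le 2$. Comparing dimensions gives $a=(1-b)t$, and so $(a,b)$ is $(0,1)$ or $(1,2)$. In the second case $\tau=-\id$. Bending a strand then shows that the identity of $X \otimes X^*$ factors through $\bone$, which is impossible as $\End(X \otimes X^*)$ is five dimensional. Thus $\lw^2 X \cong X_2$ and $\Sym^2 X \cong X \oplus X_2$, as required.

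Since $i$ preserves multiplicities, equality holds in Proposition~\ref{prop:compare}(a), and so $F_X$ is full. We have $i[L^*]=[X^*]$, because $X^*$ is the only simple object whose product with $X$ contains $\bone$. As $L$ generates $\cD$, it follows that $X$ generates $\cC$. Now apply Proposition~\ref{prop:compare}(b).
\end{proof}

\section{A comment on Case~IIb} \label{s:IIb}

Theorem~\ref{thm:key} also disposes of the case left unresolved in \cite[\S 5]{SS}. This section is the only place where we rely on results of \cite{SS}, and it is not used above. As in that paper, we assume here that the characteristic is not 2, 3, 5, or 7.

\begin{corollary}
Suppose that $\psi^2[X]=[X]$, that $X$ and $\lw^2 X$ are simple, and that $\lw^4 X \ne 0$. Then $X$ is not a summand of the Schur functor $\mathbf{S}_{(2,1)}(X)$.
\end{corollary}

\begin{proof}
A counterexample belongs to Case~IIb of \cite[\S 2.4]{SS}. In that case $\dim X=-1$ \cite[Proposition~2.8]{SS}, so $X$ is admissible. By \cite[Proposition~5.3]{SS}, in Case~IIb either $\mu$ fails to be associative or $\delta$ fails to be co-associative. This contradicts Theorem~\ref{thm:key}.
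\end{proof}

Hypothesis (iii) of \cite[Theorem~C]{SS} can therefore be replaced by the condition $\lw^4 X \ne 0$. By \cite[\S 2.5]{SS}, this condition excludes only the three dimensional irreducible representations of the non-abelian group of order~21.

\begin{thebibliography}{EGNO}

\bibitem[CEO]{CEO} K. Coulembier, P. Etingof, V. Ostrik. On Frobenius exact symmetric tensor categories. \emph{Ann. of Math.} \textbf{197} (2023), 1235--1279.

\bibitem[CHS]{CHS} K. Coulembier, N. Harman, A. Snowden. Universal properties of Delannoy categories. arXiv:2510.10317.

\bibitem[De]{Deligne} P. Deligne. Cat\'egories tensorielles. \emph{Mosc. Math. J.} \textbf{2} (2002), 227--248.

\bibitem[DS]{DS} T. D\'ecoppet, N. Snyder. Planar Delannoy categories. arXiv:2612.12652.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik. \emph{Tensor categories}. Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

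\bibitem[HS]{discrete} N. Harman, A. Snowden. Discrete pre-Tannakian categories. Preprint, 2023.

\bibitem[HSS]{HSS} N. Harman, A. Snowden, N. Snyder. The Delannoy category. \emph{Duke Math. J.} \textbf{173} (2024), 3219--3291. arXiv:2211.15392.

\bibitem[KS]{KS} M. Khovanov, N. Snyder. Work in progress on diagrammatics for the Delannoy category, as described in \cite{SS} and \cite{DS}.

\bibitem[La]{Landau} Z. Landau. Exchange relation planar algebras. \emph{Geom. Dedicata} \textbf{95} (2002), 183--214.

\bibitem[MPS]{MPS} K. Morrison, E. Peters, N. Snyder. Categories generated by a trivalent vertex. \emph{Selecta Math.} \textbf{23} (2017), 817--868. arXiv:1501.06869.

\bibitem[Se]{Selinger} P. Selinger. A survey of graphical languages for monoidal categories. In \emph{New structures for physics}, Lecture Notes in Physics 813, Springer, 2011, 289--355.

\bibitem[SS]{SS} A. Snowden, N. Snyder. A characterization of the Delannoy category by Adams operations. arXiv:2511.05768.

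\end{thebibliography}

\end{document}
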